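\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\Nb}{\mathrm{N}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\last}{last}

\begin{document}

\title{Products of linear forms and chordality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02; Secondary 05E45, 05C65.}
\keywords{chordal clutter, linear resolution, Betti number, shifted family, $\lambda$-sequence}

\begin{abstract}
Bigdeli, Herzog, Yazdan Pour and Zaare-Nahandi proved that ideals with linear resolution and circuit ideals of chordal clutters have the same Betti sequences. We give a short, self-contained proof that works in the same way over every field. The squarefree products of $n+d-1$ generic linear forms are a basis of the forms of degree $d$ in $n$ variables, and Gaussian elimination in this basis produces the required clutter. The characterization of the $\lambda$-sequences of chordal clutters then follows from Macaulay's theorem.
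\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Fr\"oberg \cite{Fr}, the non-edges of a graph generate an ideal with linear resolution exactly when the graph is chordal. The chordal clutters of \cite{MNYZ,BYZ} carry one half of this statement over to higher degrees: their circuit ideals have a linear resolution over any field. The other half fails, by an example of Babson recorded in \cite{Ni}. It does hold numerically. Bigdeli, Herzog, Yazdan Pour and Zaare-Nahandi \cite[Theorem~3.3]{BHYZ} proved that the Betti sequence of an arbitrary graded ideal with linear resolution is attained by the circuit ideal of a chordal clutter. From this they derived a description of all $\lambda$-sequences of chordal clutters \cite[Theorem~4.2]{BHYZ}. The purpose of this paper is to give simpler proofs of both theorems.

The proof of the first theorem in \cite{BHYZ} passes through a chain of ideals. One takes the generic initial ideal, which has a linear resolution by the Bayer--Stillman theorem and is stable by results of Eisenbud--Reeves--Totaro and Conca--Herzog--Hibi. The Eliahou--Kervaire resolution allows one to move to characteristic zero, where a second generic initial ideal is strongly stable. This ideal is stretched to a squarefree one with the same Betti numbers, and a theorem of Nikseresht and Zaare-Nahandi \cite{NZ} gives chordality. The second theorem needs in addition Murai's description \cite[Proposition~3.8]{Mu} of the Betti numbers of linear resolutions. Later proofs of Murai's result \cite{HSV,NS} also go through strongly stable ideals. Bigdeli and Faridi \cite{BF} have extended the first theorem to componentwise linear ideals, which we do not consider.

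We replace this chain by a single step. Let $I\subset K[x_1,\ldots,x_n]$ have a $d$-linear resolution, and take $n+d-1$ generic linear forms $z_i$ instead of the usual $n$. The products $z_F=\prod_{i\in F}z_i$ with $|F|=d$ are a basis of the forms of degree $d$. Run through the sets $F$ in lexicographic order, and keep $F$ whenever $z_F$ is independent of the earlier products modulo $I$. The sets that are kept form the clutter we want (Theorem~\ref{all}). It is shifted, hence chordal, because the $z_i$ can be permuted. It has the right Betti numbers because it records the dimensions of the successive hyperplane sections of $I_d$. The proof uses only linear algebra, prime avoidance and basic properties of $\Tor$ and the Koszul complex. In particular, the characteristic of $K$ never enters. The $\lambda$-sequences are treated in Theorem~\ref{lambda}, where the only further input is Macaulay's theorem.

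Several ingredients are known, and we prove them in the form needed. Lemma~\ref{shifted} is a special case of the result of \cite{NZ}, with a count added. Proposition~\ref{betti} is a form of \cite[Corollary~3.1]{BHYZ}, proved with the exact sequence of \cite[Section~2]{BYZ}. Lemma~\ref{basis} is a familiar fact about star configurations, compare \cite[Proposition~2.9]{GHM}. Lemma~\ref{section} is a case of results on $\mm$-full ideals, see \cite[Propositions~5, 18 and~19]{HW}. The argument that symmetry makes a greedy basis shifted comes from Kalai's algebraic shifting \cite{BK,Ka}. The passage between shifted families and order ideals in Section~\ref{sec:lambda} is that of \cite{BFS} and \cite[Remark~2.6]{NS}. Our contribution is to shift directly in the basis $\{z_F\}$, which we have not seen done before, and to observe that this makes the chain above unnecessary.

\section{Preliminaries}

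Throughout, $K$ is any field, $S=K[x_1,\ldots,x_n]$ is standard graded, and $d\geq1$.

\subsection{Linear resolutions}
A finitely generated graded module $M$ has a \emph{$d$-linear resolution} if $\Tor_i(M,K)$ is concentrated in degree $i+d$ for every $i$. We allow $M=0$. The \emph{Betti polynomial} of $M$ is
\[
B(M)=\sum_i\beta_i(M)t^i,\qquad \beta_i(M)=\dim_K\Tor_i(M,K).
\]
Betti sequences are compared through their Betti polynomials, that is, up to trailing zeros. The unit ideal has the same Betti sequence as $(x_1)$, so nothing is lost by assuming $d\geq 1$.

The Koszul complex gives two examples. Over a polynomial ring in $q$ variables, $K(-d)$ has a $d$-linear resolution with Betti polynomial $(1+t)^q$. An ideal generated by $q$ of the variables has a $1$-linear resolution with Betti polynomial $\sum_{k=0}^{q-1}(1+t)^k$.

\subsection{Clutters}
A \emph{$d$-uniform clutter} $\C$ on $[n]$, where $n\geq d$, is a family of $d$-subsets of $[n]$, called \emph{circuits}. We write $\C_{n,d}$ for the family of all $d$-subsets and $\bar\C=\C_{n,d}\setminus\C$. The \emph{circuit ideal} of $\C$ is $I(\bar\C)=(\xb_F\colon F\in\bar\C)$, where $\xb_F=\prod_{i\in F}x_i$. A \emph{clique} is a set all of whose $d$-subsets are circuits.

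A $(d-1)$-set $e$ contained in some circuit is a \emph{submaximal circuit}. Put
\[
\Nb(e)=\{c\colon e\cup\{c\}\in\C\},\qquad \Nb[e]=e\cup\Nb(e),\qquad \C\setminus e=\{F\in\C\colon e\not\subset F\}.
\]
One calls $e$ \emph{simplicial} if $\Nb[e]$ is a clique. The clutter $\C$ is \emph{chordal} if it can be reduced to $\emptyset$ by successively deleting submaximal circuits $e_1,\ldots,e_r$, each of which is simplicial when it is deleted. Such a sequence is a \emph{simplicial order}. Let $N_i$ be the size of $\Nb(e_i)$ when $e_i$ is deleted, and for $j\geq1$ set
\[
c_j=|\{i\colon N_i\geq j\}|,\qquad \lambda_j(\C)=c_j-c_{j+1}.
\]
The numbers $\lambda_j(\C)$ form the \emph{$\lambda$-sequence} of $\C$. Formula \eqref{eq:chordal} below shows that they do not depend on the simplicial order.

For $E=\{u_1<\cdots<u_d\}$ and $F=\{f_1<\cdots<f_d\}$ write $E\leq F$ if $u_i\leq f_i$ for all $i$. Equivalently, $F$ is obtained from $E$ by repeatedly replacing an element $i$ by $i+1$, where $i+1$ is not yet in the set. The clutter $\C$ is \emph{shifted} if $E\leq F$ and $F\in\C$ imply $E\in\C$. Finally, $\mu_j(\C)$ denotes the number of $F\in\C$ with $\min F=j$.

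\section{The Betti polynomial of a chordal clutter}

In this section we read off the Betti polynomial of a circuit ideal from a simplicial order. We begin with a simplicial order for shifted clutters.

\begin{lem}\label{shifted}
A shifted clutter $\C$ is chordal. It has a simplicial order with $c_j=\mu_j(\C)$ for all $j$.
\end{lem}

\begin{proof}
Suppose $\C\neq\emptyset$, and choose a submaximal circuit $e$ whose sum of elements is largest. Every $c\in\Nb(e)$ is smaller than all elements of $e$, since otherwise removing the minimum from $e\cup\{c\}$ would leave a larger sum. As $\C$ is shifted, it follows that $\Nb(e)=[N]$ for some $N\geq1$. The circuit $e\cup\{N\}$ consists of the $d$ largest elements of $\Nb[e]$. Hence every $d$-subset of $\Nb[e]$ is a circuit, and $e$ is simplicial.

If $F\in\C$ and $F\geq e\cup\{c\}$ with $c\in[N]$, then $F\setminus\{\min F\}\geq e$, and the choice of $e$ forces equality. So any circuit above a deleted circuit is itself deleted, which means that $\C\setminus e$ is shifted. The deleted circuits have minima $1,\ldots,N$, each occurring once. Both assertions follow by induction on $|\C|$.
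\end{proof}

\begin{prop}\label{betti}
Let $\C$ be a chordal $d$-uniform clutter on $[n]$, and put $p=n-d+1$. Then $I(\bar\C)$ has a $d$-linear resolution, and for any simplicial order
\begin{equation}\label{eq:chordal}
B(I(\bar\C))=\sum_{j=1}^{p}\left(\binom{n-j}{d-1}-c_j\right)(1+t)^{p-j}.
\end{equation}
If $\C$ is shifted, then
\begin{equation}\label{eq:shifted}
B(I(\bar\C))=\sum_{j=1}^{p}\mu_j(\bar\C)(1+t)^{p-j}.
\end{equation}
\end{prop}

\begin{proof}
Let $e$ be simplicial in $\C$ with $|\Nb(e)|=N$, and let $J$ and $J'$ be the circuit ideals of $\C$ and $\C\setminus e$. The ideals $P=(x_c\colon c\notin e)$ and $Q=(x_c\colon c\notin\Nb[e])$ are generated by $p$ and $p-N$ variables. Clearly $J'=J+\xb_eP$ and $\xb_eQ\subset J$. Also $J\subset Q$, because $\Nb[e]$ is a clique. Hence $J\cap\xb_eP=\xb_eQ$, and we have an exact sequence
\[
0\longrightarrow\xb_eQ\longrightarrow J\oplus\xb_eP\longrightarrow J'\longrightarrow0.
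\]
The Koszul resolution of $Q$ is a subcomplex of that of $P$, and a direct summand in each homological degree. So $\Tor_i(Q,K)\to\Tor_i(P,K)$ is injective for all $i$, and the long exact sequence of $\Tor$ breaks into short exact sequences. Since $\xb_eP$ and $\xb_eQ$ have $d$-linear resolutions, $J$ has one if and only if $J'$ does. Moreover,
\[
B(J')-B(J)=B(P)-B(Q)=\sum_{j=1}^{N}(1+t)^{p-j}.
\]
Repeating this along a simplicial order, we arrive at the circuit ideal $J_0$ of the empty clutter. Thus $I(\bar\C)$ has a $d$-linear resolution if and only if $J_0$ does, and
\[
B(I(\bar\C))=B(J_0)-\sum_{j=1}^pc_j(1+t)^{p-j}.
\]
Apply this to $\C_{n,d}$, which is shifted and has circuit ideal $0$. By Lemma~\ref{shifted}, $J_0$ has a $d$-linear resolution and $B(J_0)=\sum_{j=1}^p\binom{n-j}{d-1}(1+t)^{p-j}$. This proves the first assertion and \eqref{eq:chordal}. Formula \eqref{eq:shifted} follows from Lemma~\ref{shifted}, since $\mu_j(\C)+\mu_j(\bar\C)=\binom{n-j}{d-1}$.
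\end{proof}

\section{The chordal clutter of an ideal with linear resolution}

We need a basis of $S_d$ indexed by $d$-sets, and the behavior of a linear resolution under a hyperplane section.

\begin{lem}\label{basis}
Let $m=n+d-1$, and let $z_1,\ldots,z_m\in S$ be linear forms, any $n$ of which are linearly independent. Then the products $z_F$, $F\in\C_{m,d}$, are a basis of $S_d$. For $j\leq n$, those with $\min F\leq j$ span $(z_1,\ldots,z_j)_d$.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Let $d>1$ and $1\leq j\leq n$. The polynomial ring $S'=S/(z_1,\ldots,z_{j-1})$ has $n-j+1$ variables, and the images of $z_{j+1},\ldots,z_m$ satisfy the hypothesis for $S'$ and the degree $d-1$. So their squarefree products of degree $d-1$ span $S'_{d-1}$. Multiplying by $z_j$, we see that the $z_F$ with $\min F=j$ span $(z_1,\ldots,z_j)_d$ modulo $(z_1,\ldots,z_{j-1})_d$. This gives the second assertion. The first is the case $j=n$, because $\dim_KS_d=\binom md$.
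\end{proof}

\begin{lem}\label{section}
Let $R$ be a polynomial ring in $q\geq1$ variables over an infinite field $L$, with graded maximal ideal $\mm$, and let $J\subset R$ be an ideal with $d$-linear resolution.
\begin{enumerate}
\item[(a)] Some linear form is a nonzerodivisor on $\mm^d/J$.
\item[(b)] If $z\neq0$ is any such form, then the image $\bar J$ of $J$ in $R/(z)$ has a $d$-linear resolution over $R/(z)$, and
\[
B(J)=B(\bar J)+(\dim_LJ_d-\dim_L\bar J_d)(1+t)^{q-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Koszul complex gives $\operatorname{Soc}(R/J)(-q)\cong\Tor_q(R/J,L)\cong\Tor_{q-1}(J,L)$. So the socle of $R/J$ lies in degree $d-1$, and $\mm$ is not associated to $\mm^d/J$. The finitely many associated primes therefore meet $R_1$ in proper subspaces, and these do not cover $R_1$.

(b) The kernel of $J/zJ\to\bar J$ is $W=(J\cap(z))/zJ$. If $zg\in J$ is homogeneous of degree greater than $d$, then $g\in\mm^d$, and so $g\in J$. Hence $W$ is concentrated in degree $d$, and $W\cong L(-d)^w$ with $w=\dim_LJ_d-\dim_L\bar J_d$. A vector space complement of $W$ in $(J/zJ)_d$, together with all components of higher degree, is a submodule complementary to $W$. Therefore
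\[
J/zJ\cong\bar J\oplus L(-d)^w.
\]
Since $z$ is regular on $R$ and on $J$, the graded Betti numbers of $J/zJ$ over $R/(z)$ are those of $J$ over $R$. Both assertions follow.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{all}
Let $I\subset K[x_1,\ldots,x_n]$ be a graded ideal with $d$-linear resolution. Then there is a shifted $d$-uniform clutter $\C$ on $[n+d-1]$ with $B(I(\bar\C))=B(I)$.

Consequently, a sequence of integers is the Betti sequence of a graded ideal with linear resolution if and only if it is the Betti sequence of the circuit ideal of a chordal clutter.
\end{thm}

\begin{proof}
The second statement follows from the first by Lemma~\ref{shifted} and Proposition~\ref{betti}.

Put $m=n+d-1$, and let $L=K(a_{jk}\colon j\in[m],\,k\in[n])$ be a rational function field. Let $T=L[x_1,\ldots,x_n]$ and $J=IT$, so that $J$ has the same graded Betti numbers as $I$. The forms $z_j=\sum_ka_{jk}x_k$ satisfy the hypothesis of Lemma~\ref{basis}. Order the $d$-subsets of $[m]$ lexicographically: $E\prec F$ if $\min(E\setminus F)<\min(F\setminus E)$. For $0\neq f\in T_d$, let $\last(f)$ be the largest $F$ such that $z_F$ occurs in the expansion of $f$. Define
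\[
\G=\{\last(f)\colon 0\neq f\in J_d\},\qquad \C=\C_{m,d}\setminus\G.
\]

We first show that $\C$ is shifted. Let $F=\last(f)$ with $f\in J_d$, and suppose that $i\in F$ and $i+1\in[m]\setminus F$. Let $\tau$ be the transposition $(i\ \ i+1)$. We must show that $\tau F\in\G$. Let $\tau$ act on $L$ by $a_{jk}\mapsto a_{\tau(j)k}$, and on $T$ through the coefficients. Then $\tau J=J$, because $J$ is generated by polynomials over $K$. Also $\tau z_E=z_{\tau E}$. Thus $\tau f\in J_d$, and the sets occurring in $\tau f$ are the images of those occurring in $f$. Now $\tau$ increases no element outside $F$ and decreases no element of $F$. So for $E\prec F$ we have
\[
\min\tau(E\setminus F)\leq\min(E\setminus F)<\min(F\setminus E)\leq\min\tau(F\setminus E),
\]
that is, $\tau E\prec\tau F$. Hence $\tau F=\last(\tau f)\in\G$.

Next we count the members of $\G$. For $0\leq j\leq n$, let $J^{(j)}$ be the image of $J$ in $T/(z_1,\ldots,z_j)$, and let $V_j=J_d\cap(z_1,\ldots,z_j)$ be the kernel of $J_d\to J^{(j)}_d$. The sets with minimum at most $j$ form an initial segment for $\prec$. So by Lemma~\ref{basis}, a nonzero $f\in J_d$ lies in $V_j$ exactly when $\min\last(f)\leq j$. By Gaussian elimination, $\last$ takes exactly $\dim_LV_j$ values on $V_j\setminus\{0\}$. Therefore
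\begin{equation}\label{eq:count}
\mu_j(\G)=\dim_LV_j-\dim_LV_{j-1}=\dim_LJ^{(j-1)}_d-\dim_LJ^{(j)}_d\qquad(1\leq j\leq n).
\end{equation}

It remains to apply Lemma~\ref{section} to $z_1,\ldots,z_n$ in turn. Suppose that $J^{(j-1)}$ has a $d$-linear resolution. By part (a), some form $\sum_kb_kx_k$ with $b\in L^n$ is a nonzerodivisor on $M=(T/(J,z_1,\ldots,z_{j-1}))_{\geq d}$. Then so is $z_j$. Indeed, $M$ is defined over the field $K'$ generated over $K$ by the coefficients of $z_1,\ldots,z_{j-1}$. In each degree, injectivity of the multiplication by $\sum_kb_kx_k$ means that some maximal minor is nonzero. This minor is a polynomial in $b$ over $K'$, so it remains nonzero at the elements $a_{j1},\ldots,a_{jn}$, which are algebraically independent over $K'$. By part (b) and \eqref{eq:count}, $J^{(j)}$ has a $d$-linear resolution and
\[
B(J^{(j-1)})=B(J^{(j)})+\mu_j(\G)(1+t)^{n-j}.
\]
Since $J^{(0)}=J$ and $J^{(n)}=0$, we obtain $B(I)=\sum_{j=1}^n\mu_j(\G)(1+t)^{n-j}$. As $\G=\bar\C$ and $m-d+1=n$, this equals $B(I(\bar\C))$ by \eqref{eq:shifted}.
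\end{proof}

\begin{rem}
The number of vertices cannot be lowered in general, since $(x_1,\ldots,x_n)^d$ has $\binom{n+d-1}{d}$ generators. In the other direction, the Betti sequence of a chordal clutter is realized in $n$ variables as soon as $\beta_i=0$ for $i\geq n$. This is not needed below. To see it, take the clutter $\C$ shifted, say on $[m]$, and send $\{f_1<\cdots<f_d\}\in\bar\C$ to $\prod_ix_{m-d+1+i-f_i}$. By \eqref{eq:shifted} these monomials lie in $S$. They generate a strongly stable ideal. By \cite{EK}, such an ideal has a $d$-linear resolution, and a generator whose last variable is $x_k$ contributes $(1+t)^{k-1}$ to its Betti polynomial. This agrees with \eqref{eq:shifted}.
\end{rem}

\section{The $\lambda$-sequence of a chordal clutter}\label{sec:lambda}

If $a=\binom{a_k}{k}+\cdots+\binom{a_j}{j}$ with $a_k>\cdots>a_j\geq j\geq1$, put $a^{\langle k\rangle}=\binom{a_k+1}{k+1}+\cdots+\binom{a_j+1}{j+1}$, and let $0^{\langle k\rangle}=0$. Integers $l_0,\ldots,l_r$ form an \emph{$M$-sequence} if $l_0=1$, all $l_k\geq0$, and $l_{k+1}\leq l_k^{\langle k\rangle}$ for $1\leq k<r$. An \emph{order ideal} is a nonempty subset of $\NN^d$ closed under decreasing coordinates. The degree of $a\in\NN^d$ is $|a|=a_1+\cdots+a_d$. We use Macaulay's theorem in the following form.

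\begin{thm}[{Macaulay, see \cite[Theorem~4.2.10]{BH}}]\label{macaulay}
The integers $l_0,\ldots,l_r$, $r\geq1$, form an $M$-sequence with $l_1\leq d$ if and only if some order ideal in $\NN^d$ has exactly $l_k$ elements of degree $k$ for $k\leq r$, and none of higher degree. In that case the $l_k$ lexicographically smallest vectors of degree $k$, for $k=0,\ldots,r$, form such an order ideal.
\end{thm}

Order ideals are related to shifted clutters through gaps. To a subset $F=\{f_1<\cdots<f_d\}$ of $[m]$ attach the vector
\[
a(F)=(m-f_d,\ f_d-f_{d-1}-1,\ \ldots,\ f_2-f_1-1).
\]
This is a bijection from $\C_{m,d}$ onto the vectors of degree at most $m-d$. The sum of the first $i$ coordinates of $a(F)$ is $m+1-i-f_{d+1-i}$. In particular $|a(F)|=m-d+1-\min F$. Write $b\trianglelefteq a$ if $b_1+\cdots+b_i\leq a_1+\cdots+a_i$ for all $i$. Then $E\leq F$ is equivalent to $a(F)\trianglelefteq a(E)$. Hence a clutter $\D$ on $[m]$ is shifted exactly when $\OO(\D)=\{a(F)\colon F\in\bar\D\}$ is closed downward under $\trianglelefteq$. In that case \eqref{eq:shifted} reads
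\begin{equation}\label{eq:gaps}
B(I(\bar\D))=\sum_{a\in\OO(\D)}(1+t)^{|a|}.
\end{equation}

For $n>d$, the constants $\alpha_j$ of \cite{BHYZ} are defined by $\sum_j\alpha_js^j=\sum_{j=0}^{n-d}\binom n{d+j}(s-1)^{j+1}$. Sorting the subsets of $[n]$ of size at least $d$ by their $d$th largest element gives $\sum_{j=0}^{n-d}\binom n{d+j}t^j=\sum_{k=0}^{n-d}\binom{n-1-k}{d-1}(1+t)^k$. Substituting $t=s-1$ and multiplying by $s-1$, we find
\begin{equation}\label{eq:alpha}
\alpha_j=\binom{n-j}{d-1}-\binom{n-1-j}{d-1}\qquad(1\leq j\leq n-d).
\end{equation}

\begin{thm}\label{lambda}
Let $n>d>0$, and let $l_0=1,l_1,\ldots,l_{n-d}$ be integers. Put
\[
\lambda_{n-d-i}=\alpha_{n-d-i}+l_i-l_{i+1}\qquad(0\leq i<n-d).
\]
The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_1,\ldots,\lambda_{n-d},0,0,\ldots$ is the $\lambda$-sequence of a chordal $d$-uniform clutter $\C\neq\C_{n,d}$ on $[n]$;
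\item[(b)] $l_0,\ldots,l_{n-d}$ is an $M$-sequence with $l_1\leq d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\C$ be a chordal $d$-uniform clutter on $[n]$. By \eqref{eq:chordal},
\[
B(I(\bar\C))=\sum_{k=0}^{n-d}h_k(1+t)^k,\qquad h_k=\binom{k+d-1}{d-1}-c_{n-d+1-k}.
\]
If $\C=\C_{n,d}$, then $h_0=0$. Otherwise $[n]$ is not a clique, so all $N_i\leq n-d$. Then $h_0=1$, and $\lambda_j(\C)=0$ for $j>n-d$. By \eqref{eq:alpha} we have $\lambda_{n-d-i}(\C)=\alpha_{n-d-i}+h_i-h_{i+1}$ for $0\leq i<n-d$. Since $l_0=1$, condition (a) therefore says that
\begin{equation}\label{eq:star}
\sum_{k=0}^{n-d}l_k(1+t)^k=B(I(\bar\C))\quad\text{for some chordal $d$-uniform clutter $\C$ on $[n]$.}
\end{equation}

Assume \eqref{eq:star}. By Proposition~\ref{betti} and Theorem~\ref{all}, the left side equals $B(I(\bar\D))$ for some shifted $d$-uniform clutter $\D$. By \eqref{eq:gaps}, the set $\OO(\D)$ has $l_k$ elements of degree $k$ for $k\leq n-d$, and none of higher degree. It is closed downward under $\trianglelefteq$, so it is an order ideal. Theorem~\ref{macaulay} gives (b).

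Assume (b), and let $\OO$ be the lexicographic order ideal of Theorem~\ref{macaulay}. Let $a\in\OO$ and $b\trianglelefteq a$. Raise the last coordinate of $b$ to obtain a vector $b'$ of degree $|a|$. Then $b'\trianglelefteq a$, so $b'$ is lexicographically at most $a$. Hence $b'\in\OO$, and so $b\in\OO$. Thus $\OO$ is closed downward under $\trianglelefteq$. Its elements have degree at most $n-d$, so $\OO=\OO(\C)$ for a shifted clutter $\C$ on $[n]$. Now Lemma~\ref{shifted} and \eqref{eq:gaps} give \eqref{eq:star}.
\end{proof}

\begin{rem}
The normalization $l_0=1$ is implicit in \cite[Theorem~4.2]{BHYZ}. It is needed, because adding a constant to all $l_k$ does not change the $\lambda_j$.
\end{rem}

\end{document}
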